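\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\ON}{\mathrm{O}(N)}
\newcommand{\SpN}{\mathrm{Sp}(N/2)}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\nWg}{\overline{\mathrm{Wg}}}
\newcommand{\EPE}{\mathrm{EPE}}
\newcommand{\cyc}{\#\mathrm{cycles}}
\newcommand{\rows}{\mathrm{rows}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\title{Gaussian matrices and surface sums for lattice Yang-Mills}
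\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Park and Sheffield expressed the Wilson loop expectations of $\UN$ lattice Yang-Mills theory as sums over embedded maps with Weingarten weights. We give a short self-contained proof of their theorem, for every finite lattice, every $N\geq 1$ and every real $\beta$. The substantial step in existing proofs is the integration over a single edge, which is done through Schur-Weyl duality, the characters of $\UN$, or a large-time analysis of unitary Brownian motion. We replace these by one positivity argument, which uses only Wick's formula and the polar decomposition of a Gaussian matrix. We also prove that the surface sum converges absolutely term by term, with an explicit bound. The same positivity argument gives the orthogonal and symplectic Weingarten formulas.
\end{abstract}

\tableofcontents

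\section{Introduction}

\subsection{Overview}

Yang-Mills theory seeks to describe a random connection, weighted so that curvature is penalized. In Wilson's discretization \cite{Wil} the connection becomes a finite family of matrices, and all expectations become integrals over a compact group.

Let $\Lambda$ be a finite graph, such as a box in $\mathbb Z^d$. Self-loops and multiple edges are allowed. Every edge has two orientations $e$ and $e^{-1}$, and we put one of them in a set $E^+$. A configuration consists of matrices $Q_e\in\UN$ with $Q_{e^{-1}}=Q_e^{-1}$. A \emph{loop} $\ell=e_1\cdots e_r$ is a closed path of length $|\ell|=r\geq1$, and $Q_\ell:=Q_{e_1}\cdots Q_{e_r}$. Fix a finite set $\cP$ of loops, called \emph{plaquettes}, which is stable under reversal. For $\beta\in\R$ and a \emph{string} of loops $s=(\ell_1,\dots,\ell_k)$, the Wilson loop expectation is
\begin{equation}\label{eq:wilson}
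\langle W_s\rangle:=\frac1Z\int\prod_{r=1}^k\frac{\Tr Q_{\ell_r}}{N}\,
\exp\Big(N\beta\sum_{p\in\cP}\Tr Q_p\Big)\,dQ .
\end{equation}
Here $dQ$ is the product over $E^+$ of Haar probability measures, and $Z$ is the integral of the exponential alone.

For $K:\cP\to\N=\{0,1,\dots\}$, put $|K|:=\sum_pK(p)$ and $K!:=\prod_pK(p)!$. Traces of unitary matrices are bounded by $N$, so the exponential series converges uniformly, and
\begin{equation}\label{eq:taylor}
\langle W_s\rangle=\frac1Z\sum_{K}\frac{(N\beta)^{|K|}}{K!\,N^k}\,I(s,K),
\qquad
I(s,K):=\int\prod_{r=1}^k\Tr Q_{\ell_r}\prod_{p\in\cP}(\Tr Q_p)^{K(p)}\,dQ .
\end{equation}
The main theorem of Cao, Park and Sheffield \cite[Theorems 1.8 and 3.10]{CPS} turns \eqref{eq:taylor} into a sum over surfaces. It is closely related to the expansions of Magee and Puder \cite{MP}, and it motivated the large-$N$ surface sums of \cite{BCSK}. Our purpose is to give it a complete proof that uses as little as possible.

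\subsection{Random matrices}\label{sec:intro-rm}

To evaluate $I(s,K)$ one needs the joint moments of the entries of one Haar unitary matrix, in all degrees. These were studied by Weingarten \cite{Wei}, Samuel \cite{Sam} and Collins \cite{Col}, and Collins and \'Sniady \cite{CS} gave a formula valid for every degree and every $N$. It involves the \emph{Weingarten function} on the symmetric group $\Sym_n$,
\begin{equation}\label{eq:wg}
\Wg_N(\pi):=\frac1{n!}\sum_{\substack{\lambda\vdash n\\ \rows(\lambda)\leq N}}
\frac{\chi_\lambda(\mathrm{id})\chi_\lambda(\pi)}{C_\lambda},
\qquad C_\lambda:=\prod_{(i,j)\in\lambda}(N+j-i).
\end{equation}
In this formula $\chi_\lambda$ is the irreducible character of $\Sym_n$ indexed by $\lambda$, and $(i,j)$ is the box in row $i$ and column $j$. The normalized version is
\begin{equation}\label{eq:nwg}
\nWg_N(\pi):=N^{2n-\cyc(\pi)}\,\Wg_N(\pi).
\end{equation}
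Both depend only on the cycle type of $\pi$, so we also evaluate them on partitions. Both equal $1$ when $n=0$.

The moments in question are the entries of the orthogonal projection onto the $\UN$-invariant tensors. Some invariant tensors are evident, namely those obtained by pairing indices. The difficulty is to show that these span all the invariants. This is the first fundamental theorem of invariant theory, which is equivalent to Schur-Weyl duality. Our proof of it (Lemma~\ref{lem:key}) runs as follows. Let a Gaussian matrix act on a nonzero invariant tensor $v$, and take the inner product with $v$. The result is positive, because the unitary factor in the polar decomposition drops out. By Wick's formula, its expectation is the sum of the squared overlaps of $v$ with the pairings. So $v$ cannot be orthogonal to all of them.

\subsection{Main results}

An \emph{edge-plaquette embedding} is a map $\cM$, of any genus and possibly disconnected, together with a graph homomorphism $\phi$ from $\cM$ to $\Lambda$. Its faces are properly colored yellow and blue. A yellow face covers a plaquette, while a blue face is folded onto one lattice edge. We write $\mu_e$ for the partition formed by the half-degrees of the blue faces over $e$. The following is an informal statement; the precise one is Theorem~\ref{thm:main}.

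\begin{theorem}[Surface sum of Cao, Park and Sheffield]\label{thm:informal}
For every $N\geq1$ and $\beta\in\R$,
\[
\langle W_s\rangle=\frac1Z\sum_{(\cM,\phi)}\frac{\beta^{|K|}}{K!}
\Big(\prod_{e\in E^+}\nWg_N(\mu_e)\Big)N^{\chi(\cM)-k}.
\]
The sum is over edge-plaquette embeddings with boundary $s$, the number of yellow faces over $p$ is $K(p)$, and $\chi$ is the Euler characteristic. The absolute values of the individual terms have a finite sum.
\end{theorem}

Besides linear algebra and the invariance of Haar measure, the proof quotes only Wick's formula and the basic description of the irreducible representations of $\Sym_n$. The latter enters because the weights \eqref{eq:wg} are defined through characters.

\begin{remark}\label{rem:convergence}
Two forms of convergence appear in \cite{CPS}. In Theorem 1.8 there, the surfaces with a common $K$ are added before the absolute value is taken, and this is the form established by the proof given there. Theorem 3.10 there is stated with the absolute value on each surface. The second form is stronger, since the weights have both signs, and it is the one we prove.
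\end{remark}

The introduction of \cite{CPS} states two further results: the large-time limit of Brownian motion (Theorem 1.6 there) and a single-location loop equation (Theorem 1.14 there). Both are obtained in \cite{CPS} from an exploration of a Poisson process. We include short proofs by standard methods, to show that nothing in these two statements is lost by dispensing with the exploration.

\subsubsection{Discussion of earlier proofs}

Once the Weingarten formula is granted, the identity in Theorem~\ref{thm:informal} follows by counting vertices, edges and faces. That count is due to \cite{CPS}. We rewrite it in the usual permutation encoding of maps \cite{LZ}, which removes the need for strand diagrams. The real simplification is in the Weingarten formula itself, for which the closest earlier routes are the following.
\begin{enumerate}
\item \textbf{Schur-Weyl duality.} This is the route of \cite{CS}, on which \cite[Theorem 2.5]{CPS} rests. Compact versions, using a Gram matrix and its pseudo-inverse, are in \cite{CM09,ZJ}; see also \cite{CMN}. They take the spanning of the invariants as an input. Its usual proof combines the double commutant theorem, polarization of symmetric tensors, and a passage from $\UN$ to $\mathrm{GL}(N,\C)$. We keep the Gram matrix step, and Lemma~\ref{lem:key} replaces these three ingredients. Lemoine \cite{Lem} has recently recovered the surface sum from an expansion for general plaquette actions, based on mixed Schur-Weyl duality.
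\item \textbf{Characters of $\UN$.} The derivations in \cite{Col,Nov} use the fact that Schur functions are irreducible characters of $\UN$, together with their expansion in power sums.
\item \textbf{Brownian motion.} Dahlqvist \cite{Dah} gave a probabilistic proof of both the Weingarten formula and the first fundamental theorem. He computes the moments of Brownian motion on the group by stochastic calculus and lets time tend to infinity. The second route of \cite{CPS}, in Section 4 there, is of this kind. It uses the walled Brauer algebra, cancellations in a Poisson process, and additional spectral estimates for small $N$. We use one Gaussian matrix, take no limit, and treat all $N$ at once.
\end{enumerate}
Recursive approaches to the Weingarten function are developed in \cite{CM17,CM25}.

Gaussian variables have of course been used near this problem. Computing moments on a sphere from a Gaussian vector is classical, and Harrow \cite{Har} uses Wick's formula in this way to obtain the projection onto symmetric tensors. This can be regarded as the one-column precursor of our argument. Munthe-Kaas, Verdier and Vilmart \cite{MVV} go in the direction opposite to ours, and deduce Wick's formula from the first fundamental theorem. We have not found the proof of Lemma~\ref{lem:key} in the literature.

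\subsection{Summary of paper and reading guide}

Section~\ref{sec:background} states the two quoted facts and derives what we need about the function \eqref{eq:wg}. Section~\ref{sec:gaussian} proves the Weingarten formula, and Section~\ref{sec:surface} completes the proof of Theorem~\ref{thm:informal}. The later sections are complements. A reader who wants to see only the new idea may go directly to Section~\ref{sec:gaussian}.

\section{Notation and background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and identify a function $f$ on $\Sym_n$ with the element $\sum_\pi f(\pi)\pi$ of $\C[\Sym_n]$.

\subsection{Wick's formula}

If $\xi_1,\dots,\xi_r$ are complex linear combinations of centered, jointly Gaussian real variables, then \cite[Theorem 1.28]{Jan}
\[
\E[\xi_1\cdots\xi_r]=\sum_\pi\prod_{\{a,b\}\in\pi}\E[\xi_a\xi_b],
\]
where $\pi$ runs over the perfect matchings of $[r]$. A \emph{Ginibre matrix} is a square matrix of independent centered complex Gaussians with $\E[\xi^2]=0$ and $\E|\xi|^2=1$. It is almost surely invertible, since its determinant is a nonzero polynomial in the entries.

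\subsection{Representation theory of the symmetric group}

Let $\Sym_n$ act on polynomials in $z_1,\dots,z_n$ by permuting the variables. Given $\lambda\vdash n$, number its boxes $1,\dots,n$, going down the first column, then down the second, and so on. Set
\[
f_\lambda:=\prod_{\text{columns }c}\ \prod_{\substack{a,b\in c\\ a<b}}(z_b-z_a),
\qquad V_\lambda:=\C[\Sym_n]f_\lambda .
\]
The Specht modules $V_\lambda$ form a complete list of the irreducible representations of $\Sym_n$, and $\chi_\lambda$ is the character of $V_\lambda$. (See \cite[Chapters 1 and 2]{Sag}, identifying a tabloid with the monomial $\prod_az_a^{\mathrm{row}(a)-1}$.) By the orthogonality relations, $\sum_\pi\chi_\lambda(\pi)^2=n!$, and $\chi_\lambda(\mathrm{id})\chi_\lambda/n!$ acts as the identity on $V_\lambda$ and as zero on the other $V_\mu$. Thus \eqref{eq:wg} says that $\Wg_N$ acts on $V_\lambda$ as $1/C_\lambda$ if $\rows(\lambda)\leq N$, and as $0$ otherwise.

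The next lemma is classical. The proof is a special case of the calculation of Jucys and Murphy \cite{Juc,Mur}, which is applied to Weingarten functions in \cite{ZJ}.

\begin{lemma}\label{lem:inverse}
Let $\Omega:=\sum_{\pi\in\Sym_n}N^{\cyc(\pi)}\pi$. Then $\Omega\,\Wg_N\,\Omega=\Omega$.
\end{lemma}

\begin{proof}
We have $C_\lambda=0$ when $\rows(\lambda)>N$, because of the box $(N+1,1)$. It therefore suffices to show that $\Omega$ acts on each $V_\lambda$ as $C_\lambda$. As $\Omega$ is central, we need only compute $\Omega f_\lambda$. A permutation of $[b]$ arises from one of $[b-1]$ either by adding $b$ as a fixed point or by inserting $b$ into a cycle. Hence
\[
\Omega=(N+J_1)\cdots(N+J_n),\qquad J_b:=\sum_{a<b}(a\ b).
\]
Let $b$ occupy the box $(i,j)$. Each of the $i-1$ entries $a$ above it gives $(a\ b)f_\lambda=-f_\lambda$. The other $a<b$ fill the $j-1$ columns to its left. Let $c$ be such a column, of height $h$. Since $f_\lambda$ is alternating in the variables of $c$, its antisymmetrization over the $h+1$ variables of $c\cup\{b\}$ equals
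\[
h!\,\Big(f_\lambda-\sum_{a\in c}(a\ b)f_\lambda\Big).
\]
In every monomial of $f_\lambda$ these variables have exponents in $\{0,\dots,h-1\}$, so two of the exponents agree, and the antisymmetrization is zero. Each such column therefore contributes $f_\lambda$ to $J_bf_\lambda$. Thus $J_bf_\lambda=(j-i)f_\lambda$, and $\Omega f_\lambda=C_\lambda f_\lambda$.
\end{proof}

The following bound is needed only for the stronger form of convergence in Remark~\ref{rem:convergence}.

\begin{lemma}\label{lem:bound}
For all $n$ and $N$, we have $\sum_{\sigma,\tau\in\Sym_n}|\Wg_N(\sigma^{-1}\tau)|\leq N^{2n}$.
\end{lemma}

\begin{proof}
Let $\lambda$ have at most $N$ rows, and put $m_\lambda:=n!/\prod_i\lambda_i!$. From $N+j-i\geq j$ we get $n!/C_\lambda\leq m_\lambda$. Every monomial occurring in $V_\lambda$ has exactly $\lambda_i$ exponents equal to $i-1$, so $\chi_\lambda(\mathrm{id})\leq m_\lambda$. By Cauchy-Schwarz, $\sum_\pi|\chi_\lambda(\pi)|\leq n!$. Inserting these in \eqref{eq:wg} and using the multinomial theorem,
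\[
n!\sum_\pi|\Wg_N(\pi)|\leq\sum_{\rows(\lambda)\leq N}m_\lambda^2
\leq\Big(\sum_{\rows(\lambda)\leq N}m_\lambda\Big)^2\leq N^{2n}.\qedhere
\]
\end{proof}

\section{Gaussian matrices and Weingarten calculus}\label{sec:gaussian}

Fix $n,m\geq0$. For any complex $N\times N$ matrix $M$, define an operator on $(\C^N)^{\otimes(n+m)}$ by
\[
R(M):=M^{\otimes n}\otimes\overline M^{\otimes m}.
\]
Then $R(MM')=R(M)R(M')$ and $R(M^*)=R(M)^*$. Call a tensor $v$ \emph{invariant} if $R(U)v=v$ for all $U\in\UN$. For a bijection $\sigma:[n]\to[m]$, let $u_\sigma$ be the tensor with coordinates
\[
u_\sigma(i,i'):=\prod_{a=1}^n\mathbf 1\{i_a=i'_{\sigma(a)}\},\qquad i\in[N]^n,\ i'\in[N]^m.
\]
If $n\neq m$ there are no such tensors, and sums over $\sigma$ are empty. Each $u_\sigma$ is invariant, because $\sum_jU_{ij}\overline{U_{i'j}}=\mathbf 1\{i=i'\}$ for unitary $U$.

\begin{lemma}[Pairings span the invariants]\label{lem:key}
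Every invariant tensor is a linear combination of the $u_\sigma$.
\end{lemma}

\begin{proof}
Let $X$ be an $N\times N$ Ginibre matrix. Applied to each entry of $R(X)$, Wick's formula reads
\begin{equation}\label{eq:wick}
\E[R(X)]=\sum_\sigma u_\sigma u_\sigma^*.
\end{equation}
Almost surely $X=UH$ with $U$ unitary and $H$ positive definite. Then $R(H)$ is a tensor product of positive definite matrices, so it is positive definite. If $v\neq0$ is invariant, then $v^*R(U)=v^*$, and so
\[
\sum_\sigma|u_\sigma^*v|^2=\E\big[v^*R(U)R(H)v\big]=\E\big[v^*R(H)v\big]>0 .
\]
Within the space of invariant tensors, the $u_\sigma$ therefore have trivial orthogonal complement.
\end{proof}

Note that we needed nothing about the joint law of $U$ and $H$. What remains of the Weingarten formula is linear algebra.

\begin{theorem}[Weingarten formula]\label{thm:weingarten}
Let $U$ be Haar distributed on $\UN$. For all $n,m\geq0$ and all indices,
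\[
\E\Big[\prod_{a=1}^nU_{i_aj_a}\prod_{b=1}^m\overline{U_{i'_bj'_b}}\Big]
=\sum_{\sigma,\tau}\Wg_N(\sigma^{-1}\tau)\,u_\sigma(i,i')\,u_\tau(j,j'),
\]
where $\sigma$ and $\tau$ run over the bijections $[n]\to[m]$.
\end{theorem}

\begin{proof}
The left side is an entry of $P:=\E[R(U)]$. By the invariance of Haar measure under inversion and translation, $P$ is self-adjoint and its range consists of invariant tensors. It also fixes every invariant tensor. By Lemma~\ref{lem:key}, it is the orthogonal projection onto the span of the $u_\sigma$. In particular $P=0$ if $n\neq m$.

Suppose $n=m$. Let $\mathbf A$ be the matrix with columns $u_\sigma$, let $\mathbf G:=\mathbf A^*\mathbf A$, and let $\mathbf W_{\sigma\tau}:=\Wg_N(\sigma^{-1}\tau)$. The entry $\mathbf G_{\sigma\tau}$ counts the $i\in[N]^n$ that are constant on the cycles of $\sigma^{-1}\tau$, so it equals $\Omega(\sigma^{-1}\tau)$. The assignment $f\mapsto(f(\sigma^{-1}\tau))_{\sigma,\tau}$ is multiplicative on $\C[\Sym_n]$, so Lemma~\ref{lem:inverse} gives $\mathbf{GWG}=\mathbf G$. Now $P\mathbf A=\mathbf A$, and $P=\mathbf{AB}=\mathbf B^*\mathbf A^*$ for some matrix $\mathbf B$. Hence
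\[
\mathbf{AWA}^*=P\,\mathbf{AWA}^*P=\mathbf B^*\mathbf{GWG}\,\mathbf B=\mathbf B^*\mathbf G\mathbf B=P^2=P .
\]
Taking entries gives the result.
\end{proof}

\section{Surface-sum representation}\label{sec:surface}

Fix a string $s=(\ell_1,\dots,\ell_k)$ and a function $K:\cP\to\N$. Take an oriented yellow polygon for each $\ell_r$, and $K(p)$ oriented yellow polygons for each $p\in\cP$. The sides of a polygon lie over the successive edges of its loop. Let $D$ be the set of all sides, and $D_e$ the set of those lying over the directed edge $e$. Let $\gamma$ be the permutation of $D$ that sends a side to the next side of the same polygon.

The following is the construction of \cite[Section 3]{CPS}.

\begin{definition}[Edge-plaquette embeddings]\label{def:epe}
Choose two bijections $\sigma_e,\tau_e:D_e\to D_{e^{-1}}$ for each $e\in E^+$, and combine them into one permutation $\alpha$ of $D$:
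\[
\alpha:=\tau_e\ \text{ on }D_e,\qquad\alpha:=\sigma_e^{-1}\ \text{ on }D_{e^{-1}}.
\]
For each cycle of $\alpha$, glue a blue polygon along the sides in that cycle, so that the end of each side $d$ meets the start of $\alpha d$. This gives a closed oriented map. Remove the $k$ faces belonging to $s$ and call the result $\cM$. Points that were identified lie over the same vertex of $\Lambda$, so there is a natural homomorphism $\phi:\cM\to\Lambda$. We let $\EPE(s,K)$ be the set of pairs $(\cM,\phi)$ obtained in this way.
\end{definition}

The sides keep their labels, so there is one element of $\EPE(s,K)$ for each choice of the bijections. The set is empty unless $|D_e|=|D_{e^{-1}}|$ for all $e$. The cells of $\cM$ can be read off as follows.
\begin{itemize}
\item The edges are the elements of $D$, so there are $|D|=\sum_{e\in E^+}2|D_e|$ of them.
\item There are $|K|$ yellow faces and $\cyc(\alpha)$ blue faces. Since $\alpha^2=\sigma_e^{-1}\tau_e$ on $D_e$, the partition $\mu_e$ is the cycle type of $\sigma_e^{-1}\tau_e$.
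\item Name each corner of a yellow polygon by the side that starts there. The gluing identifies the corner $\gamma d$, where $d$ ends, with the corner $\alpha d$. So the vertices are the classes of the equivalence relation on $D$ generated by $\gamma d\sim\alpha d$. Their number $V(\cM)$ is at most $|D|$.
\end{itemize}
In particular,
\begin{equation}\label{eq:euler}
\chi(\cM)=V(\cM)-|D|+\cyc(\alpha)+|K|.
\end{equation}

\begin{prop}\label{prop:words}
We have
\[
I(s,K)=\sum_{(\cM,\phi)\in\EPE(s,K)}N^{V(\cM)}\prod_{e\in E^+}\Wg_N(\mu_e).
\]
\end{prop}

\begin{proof}
Expand the traces by placing an index $x(d)\in[N]$ at each corner $d$. Since $Q_{e^{-1}}=Q_e^*$, the integrand of $I(s,K)$ becomes
\[
\sum_{x:D\to[N]}\ \prod_{e\in E^+}\Big(\prod_{d\in D_e}(Q_e)_{x(d),\,x(\gamma d)}
\prod_{d\in D_{e^{-1}}}\overline{(Q_e)_{x(\gamma d),\,x(d)}}\Big).
\]
Integrate each $Q_e$ with Theorem~\ref{thm:weingarten}. This produces a sum over bijections $\sigma_e,\tau_e:D_e\to D_{e^{-1}}$ with weight $\Wg_N(\mu_e)$, subject to the constraints
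\[
x(d)=x(\gamma\sigma_ed),\qquad x(\gamma d)=x(\tau_ed)\qquad\text{for all }d\in D_e.
\]
Taken over all $e$, these say that $x(\alpha d)=x(\gamma d)$ for every $d\in D$. In other words, $x$ is a function on the vertices of $\cM$, and there are $N^{V(\cM)}$ of those.
\end{proof}

We can now state and prove Theorem~\ref{thm:informal} precisely.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be finite, $N\geq1$ and $\beta\in\R$. Let $s=(\ell_1,\dots,\ell_k)$ be a string of total length $L=\sum_r|\ell_r|$. For $(\cM,\phi)\in\EPE(s,K)$, set
\[
w(\cM,\phi):=\frac{\beta^{|K|}}{K!}\Big(\prod_{e\in E^+}\nWg_N(\mu_e)\Big)N^{\chi(\cM)-k}.
\]
Then
\begin{equation}\label{eq:main}
\langle W_s\rangle=\frac1Z\sum_{K:\cP\to\N}\ \sum_{(\cM,\phi)\in\EPE(s,K)}w(\cM,\phi),
\end{equation}
and
\begin{equation}\label{eq:abs}
\sum_{K:\cP\to\N}\ \sum_{(\cM,\phi)\in\EPE(s,K)}|w(\cM,\phi)|
\leq N^{2L-k}\exp\Big(|\beta|\sum_{p\in\cP}N^{2|p|+1}\Big)<\infty .
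\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:nwg}, we have $\prod_e\nWg_N(\mu_e)=N^{|D|-\cyc(\alpha)}\prod_e\Wg_N(\mu_e)$. With \eqref{eq:euler}, this gives
\begin{equation}\label{eq:weight}
w(\cM,\phi)=\frac{(N\beta)^{|K|}}{K!\,N^k}\,N^{V(\cM)}\prod_{e\in E^+}\Wg_N(\mu_e).
\end{equation}
So \eqref{eq:main} follows from \eqref{eq:taylor} and Proposition~\ref{prop:words}.

Next take absolute values in \eqref{eq:weight}, use $V(\cM)\leq|D|$, and apply Lemma~\ref{lem:bound} at each edge. We obtain
\[
\sum_{(\cM,\phi)\in\EPE(s,K)}|w(\cM,\phi)|\leq\frac{(N|\beta|)^{|K|}}{K!\,N^k}\,N^{2|D|}.
\]
Since $|D|=L+\sum_p|p|K(p)$, summing over $K$ gives \eqref{eq:abs}.
\end{proof}

\section{Brownian motion and loop equations}\label{sec:complements}

The proof of the main theorem is now complete. This section treats the other two results stated in the introduction of \cite{CPS}. We claim no novelty for the methods used here.

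\subsection{Large-time limit of Brownian motion}

Let $G$ be a compact connected Lie group. Let $(Y_a)$ be an orthonormal basis of its Lie algebra for an invariant inner product, viewed as left-invariant vector fields. Brownian motion $B_T$ on $G$ starts at the identity and has generator $\frac12\sum_aY_a^2$.

\begin{lemma}\label{lem:bm}
Let $R$ be a finite-dimensional unitary representation of $G$, and let $U$ be Haar distributed on $G$. Then $\E[R(B_T)]\to\E[R(U)]$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $R'$ be the derived representation, which takes skew-adjoint values. The generator sends the function $R$ to $-R\Delta$, where $\Delta:=\frac12\sum_aR'(Y_a)^*R'(Y_a)$ is positive semidefinite. Hence $\E[R(B_T)]=e^{-T\Delta}$, which converges to the orthogonal projection onto $\ker\Delta=\bigcap_a\ker R'(Y_a)$. As $G$ is connected, this kernel is the space of invariant vectors, so the projection is $\E[R(U)]$.
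\end{proof}

\begin{theorem}
Let $(Q_e)_{e\in E^+}$ be independent Brownian motions on $\UN$, evaluated at time $T$. For every string $s=(\ell_1,\dots,\ell_k)$,
\[
\lim_{T\to\infty}\E\Big[\prod_{r=1}^k\Tr Q_{\ell_r}\Big]
=\sum_{(\cM,\phi)\in\EPE(s,0)}N^{V(\cM)}\prod_{e\in E^+}\Wg_N(\mu_e).
\]
\end{theorem}

\begin{proof}
By independence, the expectation is a fixed polynomial in the entries of finitely many matrices $\E[B_T^{\otimes n}\otimes\overline{B_T}^{\otimes m}]$. It converges to $I(s,0)$ by Lemma~\ref{lem:bm}. Now apply Proposition~\ref{prop:words}.
\end{proof}

Arbitrary words in independent matrices are covered by taking $\Lambda$ to have one vertex.

\subsection{Single-location loop equation}

Mark one location in $s$. After relabeling and rotating, we may assume that it is the first letter of $\ell_1=eA$. Every other occurrence of $e$ or $e^{-1}$, in $s$ or in a plaquette, defines a new string by the following rules. The loops $\ell_r$ (for $r\geq2$) and $p$ are rotated to begin at that occurrence.
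\[
\begin{array}{l|l|l}
&\text{occurrence of }e&\text{occurrence of }e^{-1}\\ \hline
\text{splitting}&\ell_1=eBeC\ \to\ (eB,\,eC)&\ell_1=eBe^{-1}C\ \to\ (B,\,C)\\
\text{merger}&(\ell_1,\ \ell_r=eC)\ \to\ eAeC&(\ell_1,\ \ell_r=e^{-1}C)\ \to\ AC\\
\text{deformation}&\ell_1\ \to\ eAeC,\ \text{ for }p=eC&\ell_1\ \to\ AC,\ \text{ for }p=e^{-1}C
\end{array}
\]
An empty loop has normalized trace $1$. Let $\mathsf S_+,\mathsf M_+,\mathsf D_+$ be the sums of $\langle W_{s'}\rangle$ over the splittings, mergers and deformations $s'$ coming from occurrences of $e$. Define $\mathsf S_-,\mathsf M_-,\mathsf D_-$ in the same way from occurrences of $e^{-1}$.

\begin{theorem}
We have $\langle W_s\rangle=(\mathsf S_--\mathsf S_+)+N^{-2}(\mathsf M_--\mathsf M_+)+\beta(\mathsf D_--\mathsf D_+)$.
\end{theorem}

\begin{proof}
We use the first-order Schwinger-Dyson argument familiar from unitary matrix models; see for instance \cite{CGM}. Haar measure is invariant under inversion, so we may assume $e\in E^+$. For skew-Hermitian $Y$, let $\partial_Y$ be the derivative at $t=0$ along $Q_e\mapsto\exp(tY)Q_e$. Extend $Y\mapsto\partial_Y$ complex linearly to all matrices. Then $\partial_YQ_e=YQ_e$ and $\partial_YQ_e^{-1}=-Q_e^{-1}Y$, and $\int\partial_Yf\,dQ=0$ for smooth $f$. Writing $E_{ab}$ for the matrix units, we get
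\[
\sum_{a,b}\int\partial_{E_{ab}}\Big[\Tr(E_{ba}Q_{\ell_1})\prod_{r\geq2}\Tr Q_{\ell_r}\,
\exp\Big(N\beta\sum_p\Tr Q_p\Big)\Big]dQ=0 .
\]
Expand by the product rule, and use
\[
\sum_{a,b}\Tr(E_{ba}ME_{ab}M')=\Tr M\,\Tr M',\qquad
\sum_{a,b}\Tr(E_{ba}M)\Tr(E_{ab}M')=\Tr(MM').
\]
By the first identity, the marked letter contributes $ZN^{k+1}\langle W_s\rangle$, and the other letters of $\ell_1$ contribute $ZN^{k+1}(\mathsf S_+-\mathsf S_-)$. By the second, the other loops contribute $ZN^{k-1}(\mathsf M_+-\mathsf M_-)$, and the exponential contributes $ZN^{k+1}\beta(\mathsf D_+-\mathsf D_-)$. Divide by $ZN^{k+1}$.
\end{proof}

\section{Other groups}

The proof of Lemma~\ref{lem:key} also works for the orthogonal and symplectic groups. Let
\[
G:=\{U\in\UN:U^TFU=F\},\qquad\text{where }F=I_N\ \text{ or }\ F=\begin{pmatrix}0&I_{N/2}\\-I_{N/2}&0\end{pmatrix}.
\]
Thus $G=\ON$ in the first case and $G=\SpN$ in the second. For a perfect matching $\pi$ of $[n]$, define the $G$-invariant tensor $u_\pi(i):=\prod_{\{a<b\}\in\pi}F_{i_ai_b}$. The Weingarten matrix $\Wg^G$ is the pseudo-inverse of the Gram matrix $(u_\pi^*u_{\pi'})_{\pi,\pi'}$; see \cite{CS,CM09}.

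\begin{theorem}\label{thm:os}
If $U$ is Haar distributed on $G$, then $\E[U^{\otimes n}]=\sum_{\pi,\pi'}\Wg^G(\pi,\pi')\,u_\pi u_{\pi'}^*$ for every $n$.
\end{theorem}

\begin{proof}
For $\ON$, let $X$ have independent standard real Gaussian entries. For $\SpN$, let
\[
X=\begin{pmatrix}X_1&X_2\\-\overline{X_2}&\overline{X_1}\end{pmatrix}
\]
with $X_1,X_2$ independent Ginibre matrices of size $N/2$. In both cases $\E[X_{ij}X_{kl}]=F_{ik}F_{jl}$, so Wick's formula gives $\E[X^{\otimes n}]=\sum_\pi u_\pi u_\pi^*$, as in \eqref{eq:wick}. Moreover $X$ is almost surely invertible, and $\overline X=FXF^{-1}$. By uniqueness of the polar decomposition, the unitary factor $U'$ of $X$ also satisfies $\overline{U'}=FU'F^{-1}$, which means that $U'\in G$. The proof of Lemma~\ref{lem:key}, with $R(M)=M^{\otimes n}$, now shows that the $u_\pi$ span the $G$-invariant tensors. We conclude as in Theorem~\ref{thm:weingarten}, the identity $\mathbf{GWG}=\mathbf G$ being part of the definition of a pseudo-inverse.
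\end{proof}

\begin{remark}
Together with Lemma~\ref{lem:bm}, this gives the Brownian limits of \cite[Section 6.1.3]{CPS}. For $\ON$, apply the lemma to $\mathrm{SO}(N)$ and multiply by an independent orthogonal matrix whose determinant is a fair sign. This turns Haar measure on $\mathrm{SO}(N)$ into Haar measure on $\ON$. Section 6 of \cite{CPS} also contains separate surface sums and loop equations for groups other than $\UN$, which we do not rederive here.
\end{remark}

\section{Open problems}

\begin{enumerate}
\item For $\mathrm{SU}(N)$ and $\mathrm{SO}(N)$, determinants give additional invariant tensors. Does inserting powers of $\det X$ in \eqref{eq:wick} lead to convenient explicit weights for the surfaces that \cite[Section 6.2]{CPS} associates with these groups?
\item The estimate \eqref{eq:abs} uses only the crude bound $V(\cM)\leq|D|$. For fixed $\Lambda$, $s$ and $\beta$, how fast does its left side actually grow with $N$? Comparing the answer with $Z$ would measure how much cancellation takes place in the surface sum.
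\end{enumerate}

\end{document}
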